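\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Sc}{\mathcal{S}}
\newenvironment{pf}{\smallskip\noindent Proof:}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}

\title[The Morse-Bott Homology Theorem]{A short proof of the Morse-Bott Homology Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Morse-Bott-Smale chain complex of Banyaga and
Hurtubise computes integral singular homology, once a chain is declared
degenerate when all of its integrals vanish. An explicit function on
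$M\times S^1$ supplies the comparison map, and a Mayer-Vietoris argument
reduces the theorem to a computation at one critical point. This degeneracy
relation contains the five original ones. Some such change is necessary: we
show that with the five relations alone the theorem is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A smooth function $f$ on a closed Riemannian manifold $M$ of dimension $m$ is a
Morse-Bott function if its critical set is a submanifold and the Hessian is
nondegenerate on the normal bundle. Write $B_i$ for the part of the critical
set of index $i$. Under a transversality condition on the gradient flow,
Banyaga and Hurtubise \cite{BH} combine the chains in all the $B_i$ into one
complex
$$
C_k(f)=\bigoplus_{i=0}^m C_{k-i}(B_i),\qquad
\partial^f=\partial_0+\partial_1+\cdots+\partial_m .
$$
Up to sign, $\partial_0$ is the boundary operator of each row $C_\ast(B_i)$.
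The other terms carry a chain down the flow by taking its fibered product with
a compactified moduli space. Their main result, Theorem 6.17 of \cite{BH},
asserts that the homology does not depend on $f$ and is $H_\ast(M;\Z)$.

This statement needs a correction. The groups $C_p(B_i)$ in \cite{BH} are
quotients of free groups by five degeneracy relations, and these relations do
not suffice. For $f=z^2$ on $S^2$ they give an uncountable second homology group
(Example \ref{sphere}). A more generous reading of the fifth relation also
fails (Example \ref{earring}). So the literal statement is false, and it is a
corrected statement that we prove.

We keep the generators, the boundary operator, and the class of functions, and
we call a chain degenerate if it is \emph{null}, meaning that every differential
form integrates to zero over it. All five relations are null. For the resulting
complex we prove
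$$
H_\ast(C_\ast(f),\partial^f)\approx H_\ast(M;\Z)
$$
with no further hypothesis on $f$ or on the metric. We also prove the theorem
for every smaller group of relations for which each row computes the homology
of $B_i$, a property taken for granted in the computations of \cite{BH}. Both
statements are in Theorem \ref{main}.

The proof has two steps. First, the function
$$
F(x,\theta)=(1+\cos\theta)\,e^{f(x)}
$$
on $M\times S^1$ automatically satisfies the transversality condition, and its
flow lines can be written down. The identity $\partial^F\partial^F=0$ says that
sweeping a chain along the unstable manifolds of $f$ is a chain map
$\Phi:C_\ast(f)\to C_\ast(M)$. Second, we exhaust $M$ by open unions of stable
manifolds. The Mayer-Vietoris sequence reduces the claim that $\Phi$ is an
isomorphism on homology to the fact that a small unstable disk crosses the
stable manifold once, transversally.

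\subsection{Comparison with other approaches}
The proof in \cite{BH} is a continuation argument in the style of Floer
\cite{Flo}. It uses generic one- and two-parameter families of functions, their
compactified moduli spaces, chains in general position, systems of representing
chains, and a separate argument that a self-continuation is the identity. Orita
and Yashiro \cite{OY} have already raised the question of whether the complex is
well defined. They replace the five relations by one that depends on a system of
representing chains, arranged so that the rows are computed by singular
simplices, and they again prove invariance with a chain map and a chain
homotopy. The proof below makes no generic choices and needs no homotopy between
continuation maps. Its only analytic inputs are the two theorems needed to
define the complex.

Several of its ideas are old. Integration over unstable manifolds, followed by a
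filtration and the Thom isomorphism, is the method of Austin and Braam \cite{AB}
and of Burghelea and Haller \cite{BuH} for de Rham cohomology; see Zhou
\cite{Zho} for a more recent treatment with real coefficients. Currents were
used for integral Morse and Morse-Bott homology by Latschev \cite{Lat} and
Hutchings \cite{Hut}, who work with chains satisfying transversality conditions.
Yu \cite{Yu} uses the analogue of $\Phi$ for Morse functions and rational
geometric chains. Filtering by stable manifolds is familiar from Atiyah and Bott
\cite{AtB}. Lemma \ref{homology} is an elementary relative of a theorem of
Federer and Fleming \cite{FF}, proved by cutting along level sets as in
\cite{Lip} and \cite{FMS}. Obtaining a chain map from a function on a product is
the usual continuation device. What we add is the explicit function $F$, which
removes the need to compactify and orient the unstable manifolds separately, the
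reduction to a single point, and the counterexamples.

\subsection{Outline of the paper}
Section \ref{flow} states the two theorems we quote about gradient flows.
Section \ref{chains} treats chains modulo null chains. Section \ref{complex}
defines the complex and identifies it with a quotient of the one in \cite{BH}.
Section \ref{independence} proves the theorem. Section \ref{counter} contains
the counterexamples and is not used in the proof.

\section{Morse-Bott functions and moduli spaces}\label{flow}

Let $f:M\to\R$ be a Morse-Bott function with critical set $Cr(f)$. The Hessian
splits the normal bundle of $Cr(f)$ as $\nu^+\oplus\nu^-$, and $\nu^-$ has rank
$i$ over $B_i$. The components of $B_i$ may have different dimensions. We assume
that $\nu^-$ is oriented. The orientations of $M$ and $B_i$ assumed in \cite{BH}
will not be needed.

Let $\varphi_t$ be the flow of $-\nabla f$ and put
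$\partial_\pm(x)=\lim_{t\to\pm\infty}\varphi_t(x)$. For $V\subseteq Cr(f)$ let
$W^s(V)=\partial_+^{-1}(V)$ and $W^u(V)=\partial_-^{-1}(V)$. The following is
standard; see Proposition 3.2 and Theorem A.9 of \cite{AB}.

\begin{theorem}[Stable and Unstable Manifolds]\label{stable}
The limits $\partial_\pm(x)$ exist for all $x\in M$. If $B$ is the set of
critical points on one level of $f$, then $W^s(B)$ and $W^u(B)$ are embedded
submanifolds. The maps $\partial_+:W^s(B)\to B$ and $\partial_-:W^u(B)\to B$ are
smooth fiber bundles with Euclidean fibers, and the fibers through $x\in B$ are
tangent to $\nu^+_x$ and $\nu^-_x$ respectively.
\end{theorem}

\noindent
Note: These manifolds are often described only as immersed. They are embedded
because near $B$ they coincide with the local stable and unstable manifolds: a
flow line that starts very close to $B$ and leaves a fixed neighborhood of $B$
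changes $f$ by a definite amount.

\begin{definition}
The function $f$ is \textbf{Morse-Bott-Smale} if $W^u(x)$ is transverse to
$W^s(B)$ for every critical point $x$ and every component $B$ of $Cr(f)$.
\end{definition}

Assume this from now on. The nonconstant flow lines from $B_i$ to $B_k$ form a
manifold $\M(B_i,B_k)$. Those that begin at $x\in B_i$ form a manifold
$\M(x,B_k)$ of dimension $i-k-1$, so there are none unless $i>k$. The bundle
$\nu^-$ orients both $W^u(x)$ and the normal bundle of $W^s(B_k)$, and we orient
$\M(x,B_k)$ by
\begin{equation}\label{orient}
(-1)^i\,TW^u(x)=\R(-\nabla f)\oplus T\M(x,B_k)\oplus\nu(W^s(B_k)).
\end{equation}
If $E\to B$ is a bundle with oriented fibers, we orient a fibered product
$P\times_B E$ by putting $P$ first and the fiber second. Boundaries are oriented
with the outward normal first.

The next theorem is the gluing and compactification theorem of Appendix A.3 of
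\cite{AB}, in the generality in which \cite{BH} quotes it to define the complex.
See also Theorem 3 of \cite{BuH} for metrics in normal form near $Cr(f)$.

\begin{theorem}[Compactification]\label{compact}
For $i>k$ the space $\Mb(B_i,B_k)$ of possibly broken flow lines from $B_i$ to
$B_k$ is a compact smooth manifold with corners with interior $\M(B_i,B_k)$. The
maps $\partial_\pm$ extend smoothly to it, and $\partial_-$ is a locally trivial
smooth fiber bundle over $B_i$. The oriented boundary of the fiber over $x$ is
\begin{equation}\label{bdry}
\partial\Mb(x,B_k)=(-1)^i\sum_{k<n<i}\Mb(x,B_n)\times_{B_n}\Mb(B_n,B_k).
\end{equation}
\end{theorem}

\noindent
Note: To check the sign for our convention, omit the factor $(-1)^i$ in
\eqref{orient} for a moment. Near a line broken at $y\in B_n$, gluing identifies
$TW^u(x)$ with $\R\oplus T\M(x,B_n)\oplus TW^u(y)$, where the first summand is
the time spent near $B_n$ and points outward. Splitting $TW^u(y)$ and moving the
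flow direction to the front gives $(-1)^{i-n}$, as in the Morse case \cite{Qin}.
Restoring the factors $(-1)^i$, $(-1)^i$, $(-1)^n$ of the three moduli spaces
gives \eqref{bdry}. If $B_i$ is oriented and has dimension $b_i$, the boundary
of the total space has the sign $(-1)^{i+b_i}$ postulated in Definition 4.11 of
\cite{BH}. We normalize signs throughout so that the formal boundary used there
is the oriented boundary.

\section{Null chains and fibered products}\label{chains}

\subsection{Chains modulo null chains}
A \textbf{singular $p$-space} in a manifold $X$ is a smooth map $\sigma:P\to X$
from a compact oriented $p$-manifold with corners. It defines a functional
$[\sigma](\omega)=\int_P\sigma^\ast\omega$ on $p$-forms.

\begin{definition}
The group $C_p(X)$ consists of the finite sums $\sum n_k[\sigma_k]$ with
$n_k\in\Z$. A formal sum $\sum n_k\sigma_k$ is \textbf{null} if
$\sum n_k[\sigma_k]=0$.
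\end{definition}

By Stokes' Theorem, $\partial[\sigma]=[\sigma|_{\partial P}]$ is the transpose
of the exterior derivative, so $C_\ast(X)$ is a chain complex. It vanishes above
the dimension of $X$. If $U\subseteq X$ is open, then $C_\ast(U)$ is a
subcomplex of $C_\ast(X)$, because a form on $U$ agrees near any given compact
set with a form on $X$.

\begin{lemma}\label{fibered}
Let $E\to B$ be a locally trivial smooth bundle with compact oriented
$d$-dimensional fibers, possibly with corners, and let $e:E\to X$ be smooth.
Sending $\sigma:P\to B$ to $e\circ\pi_2:P\times_BE\to X$ defines a homomorphism
$E_\ast:C_p(B)\to C_{p+d}(X)$. It satisfies
$$
\partial E_\ast=E_\ast\partial+(-1)^pE'_\ast ,
$$
where $E'\to B$ is the bundle formed by the boundaries of the fibers.
\end{lemma}

\begin{pf}
The space $P\times_BE$ is locally the product of $P$ and the fiber. It is
therefore a compact manifold with corners, with oriented boundary
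$\partial P\times_BE+(-1)^pP\times_BE'$. By Fubini's Theorem,
$[e\circ\pi_2](\omega)=[\sigma](\eta)$, where the smooth form $\eta$ is the
integral of $e^\ast\omega$ along the fibers. Hence null chains go to null chains.
\end{pf}

\subsection{The Mayer-Vietoris argument}
We use the following principle, which is Lemma V.9.5 of \cite{Bre}.

\begin{lemma}\label{principle}
A statement about open subsets of a smooth manifold holds for the whole manifold
provided that
\begin{enumerate}
\item it holds for sets diffeomorphic to convex open subsets of Euclidean space,
\item it holds for $U\cup V$ whenever it holds for $U$, $V$, and $U\cap V$, and
\item it is preserved by disjoint unions.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{homology}
For open sets $U,V\subseteq X$ the sequence
\begin{equation}\label{MV}
0\to C_\ast(U\cap V)\to C_\ast(U)\oplus C_\ast(V)\to C_\ast(U\cup V)\to 0
\end{equation}
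is exact. Integration over smooth simplices induces an isomorphism
$H_\ast(X,U;\Z)\approx H_\ast(C_\ast(X)/C_\ast(U))$.
\end{lemma}

\begin{pf}
Let $T=\sum n_k[\sigma_k]\in C_p(U\cup V)$ and let $h:U\cup V\to[0,1]$ be smooth.
Choose $t\in(0,1)$ that is a regular value of every $h\circ\sigma_k$ on every
stratum. Cutting the domains along this level writes $T=T^++T^-$, with $T^+$
lying in $\{h\geq t\}$ and $T^-$ in $\{h\leq t\}$. Taking $h=0$ outside $U$ and
$h=1$ outside $V$ proves exactness on the right.

Suppose that $T$ has one expression in $U$ and another in $V$. Take $h$
supported in $U$ and equal to $1$ on the images in the first expression, and cut
the second expression. Then $T^+\in C_p(U\cap V)$. If smooth functions $\chi_n$
converge boundedly to the indicator function of $[t,1]$, the two expressions give
$$
T^+(\omega)=\lim_{n\to\infty}T\big((\chi_n\circ h)\,\omega\big)=T(\omega).
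$$
This proves exactness in the middle.

For the second claim we may take $U=\emptyset$, by the Five Lemma. Singular
homology can be computed with smooth simplices (Section V.9 of \cite{Bre}), and
we apply Lemma \ref{principle}. Condition (2) follows from \eqref{MV} and the
Five Lemma, and both sides turn disjoint unions into direct sums. If $X$ is
convex, apply Lemma \ref{fibered} to $E=X\times[0,1]$ and a smooth contraction
$e$. It shows that $C_\ast(X)$ has the homology of
$C_\ast(\mathrm{point})=\Z$, which gives (1).
\end{pf}

\section{The Morse-Bott-Smale chain complex}\label{complex}

\subsection{The boundary operator}

\begin{definition}
Let $C_k(f)=\bigoplus_iC_{k-i}(B_i)$. On $C_p(B_i)$ put
$\partial_0=(-1)^{p+i}\partial$, and for $1\leq j\leq i$ let
$$
\partial_j:C_p(B_i)\to C_{p+j-1}(B_{i-j})
$$
be the map of Lemma \ref{fibered} for the bundle
$\partial_-:\Mb(B_i,B_{i-j})\to B_i$ and $e=\partial_+$. Let $\partial_j=0$ for
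$j>i$, and let $\partial^f=\sum_j\partial_j$.
\end{definition}

\begin{proposition}\label{square}
We have $\partial^f\partial^f=0$.
\end{proposition}

\begin{pf}
Clearly $\partial_0\partial_0=0$. For $j\geq1$, Lemma \ref{fibered} and
\eqref{bdry} give, on $C_p(B_i)$,
$$
\partial\,\partial_j=\partial_j\,\partial+(-1)^{p+i}\sum_{0<q<j}\partial_q\partial_{j-q}.
$$
Multiplying by $(-1)^{p+i-1}$ gives $\sum_{q=0}^j\partial_q\partial_{j-q}=0$.
\end{pf}

\begin{example}\label{extremes}
If $f$ is constant, then $C_k(f)=C_k(M)$ and $\partial^f=(-1)^k\partial$. If $f$
is Morse-Smale, then $C_k(f)$ is free on the critical points of index $k$, and
$\partial^f=\partial_1$ counts flow lines with signs. This is the
Morse-Smale-Witten complex.
\end{example}

\subsection{Degenerate chains}\label{degenerate}
We now identify $C_\ast(f)$ with a quotient of the complex in \cite{BH}. Fix
$N>m$. The free group $S_p^\infty(B_i)$ of \cite{BH} has two kinds of generators
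of dimension $p$. The \textbf{cubes} are the smooth maps to $B_i$ from faces of
$[0,1]^N$. The \textbf{fibered products} are the endpoint maps on the components
of the spaces
$$
Q\times_{B_{i_1}}\Mb(B_{i_1},B_{i_2})\times_{B_{i_2}}\cdots
\times_{B_{i_n}}\Mb(B_{i_n},B_i),
$$
where $Q\to B_{i_1}$ is a cube. The formulas above define operators $\partial_j$
on these groups and make $\tilde C_k(f)=\bigoplus_iS^\infty_{k-i}(B_i)$ a chain
complex. Definition 5.9 of \cite{BH} declares the following chains degenerate,
together with certain of their images under the $\partial_j$.
\begin{enumerate}
\item[(D1)] $\sigma\circ\alpha-\sigma$, where $\alpha$ is an orientation
preserving homeomorphism of domains that matches the terms of the two
boundaries, including their signs.
\item[(D2)] A cube that is independent of one of its coordinates.
\item[(D3)] $\sigma\circ\alpha+\sigma$, where $\alpha$ is as in (D1) but reverses
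orientation, and both domains are fibered products.
\item[(D4)] A fibered product of larger dimension than its target.
\item[(D5)] $\sigma-\sigma\circ c$, where $\sigma:R\to B_i$ is a fibered product
and $c$ is a smooth cubical chain representing the fundamental class of $R$,
provided that the boundary of this difference lies in the group generated by
the preceding relations.
\end{enumerate}
(In (D3) we read the word ``map'' of \cite{BH} as ``homeomorphism''.) Let
$D^{BH}$ be the smallest subgroup that contains these chains and is preserved by
every $\partial_j$. Let $Z\subseteq\tilde C_\ast(f)$ be the group of null chains.

\begin{lemma}\label{null}
Integration identifies $\tilde C_\ast(f)/Z$ with $C_\ast(f)$, and
$D^{BH}\subseteq Z$.
\end{lemma}

\begin{pf}
Integration commutes with each $\partial_j$, so $Z$ is preserved by these
operators. The chains (D2) and (D4) are visibly null. For the others we use the
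change of variables formula
$$
\int_Ph\,u^\ast\mu=\int_{y\in Y}\Big(\sum_{x\in u^{-1}(y)}h(x)\deg_xu\Big)\mu
$$
for a smooth map $u:P\to Y$ between oriented manifolds of the same dimension.
Here we may discard the critical values and the images of boundaries, which have
measure zero. For (D5), take $Y=R$ and $h=1$, and let $u$ run over the cubes of
$c$. The local degrees over $y$ add up to $1$, so $[\sigma\circ c]=[\sigma]$. For
(D1) and (D3), write a form on $B_i$ as a finite sum of terms
$g\,dy_1\wedge\cdots\wedge dy_p$. Take $u=(y_1,\ldots,y_p)\circ\sigma$ and
$h=g\circ\sigma$, and compare $u$ with $u\circ\alpha$. Local degrees are
topological invariants, so $[\sigma\circ\alpha]=\pm[\sigma]$, with the sign of
$\alpha$.

It remains to see that integration is onto. Since $C_p(B_i)=0$ for $p\geq N$, it
suffices by the case (D5) to represent the fundamental class of any compact
oriented manifold with corners $R$ by smooth cubes. In a corner chart one can
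smoothly push small boundary coordinates to zero. Composing finitely many such
maps, each close to the identity, gives a smooth map $\rho:R\to R$ that sends a
neighborhood $O$ of $\partial R$ into $\partial R$ and is homotopic to the
identity as a map of $(R,\partial R)$. By excision, the image of the fundamental
class in $H_\ast(R,O)$ is represented by a smooth cubical chain in the interior
of $R$. Apply $\rho$ to that chain.
\end{pf}

\section{Independence of the function}\label{independence}

\subsection{A function on $M\times S^1$}
Let $S^1=\R/4\pi\Z$, give $M\times S^1$ the product metric, and put
$F(x,\theta)=(1+\cos\theta)e^{f(x)}$. Then
$$
-\nabla F=e^{f}\big(-(1+\cos\theta)\nabla f,\ \sin\theta\big).
$$
The critical set consists of $B_i\times\{0\}$ and $B_i\times\{2\pi\}$, of index
$i+1$, and of $M\times\{\pi\}$ and $M\times\{-\pi\}$, of index $0$. The normal
Hessians are nondegenerate, so $F$ is a Morse-Bott function.

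In the slice $\theta=0$ the flow lines are those of $f$, reparametrized. For
$0<|\theta|<\pi$ we may use $\theta$ as the parameter. The equation becomes
$dx/d\theta=-\cot(\theta/2)\nabla f$, so the flow lines are the curves
\begin{equation}\label{lines}
\theta\longmapsto\big(\varphi_{2\log|\sin(\theta/2)|}(y),\ \theta\big),\qquad y\in M.
\end{equation}
Such a curve runs from $(\partial_-(y),0)$ to $(y,\pm\pi)$. It follows that
$$
W^u_F(x,0)=W^u(x)\times(-\pi,\pi),\qquad W^s_F(B\times\{0\})=W^s(B)\times\{0\},
$$
and these are transverse. The same holds at $\theta=2\pi$, and the stable
manifolds of $M\times\{\pm\pi\}$ are open. Hence $F$ is Morse-Bott-Smale. Orient
its negative normal bundle by $\nu^-\oplus\R\partial_\theta$ at $\theta=0,2\pi$.

Identify $Cr(f)$ with $Cr(f)\times\{0\}$ and $M$ with $M\times\{\pi\}$. Define
$$
\Phi:C_k(f)\to C_k(M)
$$
to be the component of $\partial^F$ from $Cr(f)\times\{0\}$ to $M\times\{\pi\}$.
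Thus $\Phi[\sigma]$ is the fibered product of $\sigma$ with the bundle whose
fiber over $x$ is $E_x=\Mb_F((x,0),M\times\{\pi\})$, mapped to $M$ by the
endpoint map.

\begin{lemma}\label{Phi}
On $C_k(f)$ we have $\Phi\,\partial^f=(-1)^k\partial\,\Phi$. For $x\in Cr(f)$
the endpoint map sends the interior of $E_x$ diffeomorphically onto $W^u(x)$,
and it sends the boundary of $E_x$ into $\{f<f(x)\}$.
\end{lemma}

\begin{pf}
In the slice $\theta=0$ the open moduli spaces of $F$ are those of $f$, and
only the open moduli spaces contribute to integrals. Every index has gone up by
one. This reverses the orientations \eqref{orient} and the sign of $\partial_0$,
so the component of $\partial^F$ from this slice to itself is $-\partial^f$. On
$C_k(M\times\{\pi\})$ we have $\partial^F=(-1)^k\partial$. The component in
$M\times\{\pi\}$ of the identity $\partial^F\partial^F=0$ of Proposition
\ref{square} is therefore $-\Phi\,\partial^f+(-1)^k\partial\,\Phi=0$.

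By \eqref{lines}, the unbroken lines in $E_x$ are parametrized by their
endpoints $y\in W^u(x)$. A broken line first descends within the slice
$\theta=0$ to a critical point $x'$ with $f(x')<f(x)$, and then ends at a point
of $W^u(x')$.
\end{pf}

The sign $(-1)^k$ does not affect cycles or boundaries. We absorb it into the
boundary operator of $C_k(M)$ and call $\Phi$ a chain map.

\subsection{Crossing a critical level}
For $a\in\R$ let $C^a_\ast(f)$ be the subcomplex of chains in
$Cr(f)\cap\{f<a\}$, and let
$$
U^a=\{x\in M\mid f(\partial_+(x))<a\}=\bigcup_{t\geq0}\varphi_t^{-1}(\{f<a\}).
$$
This is an open set containing $\{f<a\}$. By Lemma \ref{Phi}, $\Phi$ maps
$C_\ast^a(f)$ into $C_\ast(U^a)$.

\begin{proposition}\label{level}
If $c$ is the only critical value in $[c,b)$, then
$$
\Phi:C_\ast^b(f)/C_\ast^c(f)\to C_\ast(U^b)/C_\ast(U^c)
$$
induces an isomorphism on homology.
\end{proposition}

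\begin{pf}
Let $B=Cr(f)\cap f^{-1}(c)$, so that $U^b$ is the disjoint union of $U^c$ and
$W^s(B)$. For an open set $V\subseteq B$ put
$$
A(V)=\bigoplus_iC_{\ast-i}(V\cap B_i),\qquad U_V=U^c\cup W^s(V),
$$
and give $A(V)$ the boundary operator $\partial_0$. The set $U_V$ is open,
because $W^s(B\setminus V)$ is closed in $W^s(B)$, which is closed in $U^b$. By
Lemma \ref{Phi}, $\Phi$ sends a chain in $V$ to a chain in
$V\cup\{f<c\}\subseteq U_V$. The operators $\partial_j$ with $j\geq1$ lower $f$.
Hence $\Phi$ induces chain maps
$$
\Phi_V:A(V)\to C_\ast(U_V)/C_\ast(U^c),
$$
compatible with inclusions, and $\Phi_B$ is the map in the statement. We apply
Lemma \ref{principle} to the assertion that $\Phi_V$ induces an isomorphism on
homology.

The assignment $V\mapsto U_V$ preserves unions and intersections. So both sides
have short exact Mayer-Vietoris sequences by \eqref{MV}, and the Five Lemma
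gives condition (2). These sequences, and the compactness of chains, also show
that both sides turn disjoint unions into direct sums. This gives condition (3).

Now let $V\subseteq B_i$ be diffeomorphic to a convex set, and pick $x\in V$. By
Lemma \ref{homology}, the homology of $A(V)$ is $\Z$, in degree $i$, generated by
the point $x$. By Theorem \ref{stable}, $W=W^s(V)$ is a contractible submanifold
of $U_V$ of codimension $i$. It is closed in $U_V$, with complement $U^c$, and it
has a tubular neighborhood $W\times\R^i$. By excision,
$$
H_\ast(U_V,U^c;\Z)\approx H_\ast(\R^i,\R^i\setminus\{0\};\Z).
$$
This too is $\Z$, in degree $i$, and it is generated by any small $i$-disk that
meets $W$ only at its center, transversally. A small disk $\Delta$ about $x$ in
$W^u(x)$ is such a disk. By Lemma \ref{Phi}, $\Phi[x]$ is the sum of
$\pm[\Delta]$ and a chain in $\{f<c\}\subseteq U^c$. In view of Lemma
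\ref{homology}, $\Phi_V$ takes a generator to a generator. This is condition (1).
\end{pf}

\begin{theorem}[Morse-Bott Homology Theorem]\label{main}
Let $f$ be a Morse-Bott-Smale function on a closed Riemannian manifold $M$, with
$\nu^-$ oriented.
\begin{enumerate}
\item The map $\Phi$ induces an isomorphism
$$
H_k(C_\ast(f),\partial^f)=H_k(\tilde C_\ast(f)/Z)\approx H_k(M;\Z)
$$
for all $k$. In particular, the homology is independent of the function, the
metric, and the orientations.
\item Let $D=\bigoplus D_p(B_i)$ be any group of null chains preserved by every
$\partial_j$. Suppose that integration induces isomorphisms
$$
H_p\big(S_\ast^\infty(B_i)/D_\ast(B_i),\partial_0\big)\approx H_p(B_i;\Z)
$$
for all $i$ and all $p<N$. Then $H_k(\tilde C_\ast(f)/D)\approx H_k(M;\Z)$ for
all $k<N$.
\end{enumerate}
\end{theorem}

\begin{pf}
The map $\Phi:C^a_\ast(f)\to C_\ast(U^a)$ is a map of zero complexes when
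$a=\min f$. There are finitely many critical values, so by Proposition
\ref{level} and the Five Lemma it is an isomorphism on homology when
$a>\max f$. Lemmas \ref{homology} and \ref{null} now give (1).

For (2), use the exact sequence
$0\to Z/D\to\tilde C_\ast(f)/D\to C_\ast(f)\to0$. The hypothesis and the
vanishing of $C_N(B_i)$ show that each row of $Z/D$ has no homology in degrees
below $N$. Filtering by the index, the same is true of $Z/D$. So (2) follows
from (1).
\end{pf}

\noindent
Note: Part (2) holds, with the same proof, when simplices replace cubes. It is
meant for repairs of the kind proposed in \cite{OY}, in which the rows are
singular chain complexes. Since $\Phi$ involves no choices, part (1) also gives
canonical isomorphisms between the homologies of any two functions, and these
are compatible with composition. Example \ref{extremes} gives the following.

\begin{corollary}[Morse Homology Theorem]
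The Morse-Smale-Witten complex of a Morse-Smale function on $M$ has homology
$H_\ast(M;\Z)$.
\end{corollary}

\section{Counterexamples for the five relations}\label{counter}

The proviso in (D5) can be read in two ways. Literally, it refers to
(D1)--(D4). More generously, it also allows instances of (D5) of lower degree.
We show that $\tilde C_\ast(f)/D^{BH}$ can have the wrong homology in either
case. Neither example depends on sign conventions. Both use the fact that
$\partial_0$ of a fibered product, and $\partial_j$ of any generator for
$j\geq1$, is a sum of fibered products.

\begin{example}[The literal reading]\label{sphere}
Let $f=z^2$ on $S^2$, as in Example 5.15 of \cite{BH}. Then $B_0$ is the equator
and $B_2$ consists of the poles. The fibered products are the spaces
$Q\times S^1$, projected onto $B_0$.

Let $c$ be a loop going once around $S^1$ and let $e$ be any smooth square in
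$S^1$. Both $c$ and $c+\partial e$ represent the fundamental class of the fibered
product $S^1$. By (D5), $\partial e\in D^{BH}$. So every square in $B_0$ is a
cycle in the quotient.

Define $\ell:S_1^\infty(B_0)\to\R$ to be the length on paths and zero on fibered
products. Then $\ell$ vanishes on the relations (D1)--(D4) of degree one, and
$\ell\circ\partial_0$ vanishes on those of degree two. By the proviso,
$\ell\circ\partial_0$ also vanishes on the relations (D5) of degree two. Extend
$\ell\circ\partial_0$ by zero on $S_0^\infty(B_2)$. It vanishes on boundaries
and on $D^{BH}$, so it defines a homomorphism
$$
H_2(\tilde C_\ast(f)/D^{BH})\to\R .
$$
On the square $e(x_1,x_2)=\exp(\sqrt{-1}\,t\,x_2\sin\pi x_1)$, with $t>0$, it
takes the value $\pm2t$. The homomorphism is therefore onto, whereas
$H_2(S^2;\Z)=\Z$.
\end{example}

\begin{example}[The generous reading]\label{earring}
Here the failure comes from moduli spaces whose images intersect wildly, in the
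spirit of \cite{BM}.

\smallskip\noindent
\emph{Three spheres.} Let $G\subset\R^2\subset S^2$ be the disk of radius $1/4$
about $(1,0)$. In its interior choose open disks $\Delta_1,\Delta_2,\Delta_3$
whose closures are disjoint and miss the horizontal axis. Put
$O_a=\bigcup_{n\geq0}2^{-n}\Delta_a$ and $K=S^2\setminus(O_1\cup O_2\cup O_3)$.
Let $h_a\geq0$ be a smooth function on $S^2$ that is positive exactly on $O_a$,
and let $R_a\subset S^2\times\R\subset S^5$ be its graph. Then
$R_1\cap R_2\cap R_3=K$, and $R_a\cap R_b=K\cup O_c$ when $\{a,b,c\}=\{1,2,3\}$.

\smallskip\noindent
\emph{The function.} Attach three $3$-handles to $S^5\times D^{10}$ along the
spheres $R_a\times\{v_a\}$, for distinct $v_a\in\partial D^{10}$, and let $M$ be
the double of the result. Use the product metric and $f(x,v)=|v|^2$ on
$S^5\times D^{10}$. Extend these with one critical point of index $3$ in each
handle, whose unstable sphere is the attaching sphere. On the second half use
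nondegenerate critical points of index $10$, $12$, and $15$, and a generic
metric. Then $f$ is Morse-Bott-Smale, $B_0=S^5$, and $H_4(M;\Z)=0$. In degrees up
to five, the fibered products in $B_0$ are the projections $Q\times R_a\to R_a$.

Every smooth cubical $3$-chain $w$ in $R_a$ lies in $D^{BH}$. Indeed, let $c$ be
a fundamental cycle of $R_a$. By (D5), $R_a$ is equivalent to both $c$ and
$c+\partial w$. So the generous (D5) makes $[0,1]\times R_a$ equivalent to both
$[0,1]\times c$ and $[0,1]\times c+\{1\}\times w$.

\smallskip\noindent
\emph{A loop.} Let $\gamma_0$ be a smooth loop, constant near its ends, that
runs from $0$ along the axis to $G$, traces the commutator $[[x_1,x_2],x_3]$ of
standard loops $x_a$ around the $\Delta_a$ within $G$, and returns. Run through
$2^{-n}\gamma_0$ on the interval $[1/(n+2),1/(n+1)]$, for all $n\geq0$. This
gives a smooth loop $\gamma$ in $K$, since exponential decay dominates the
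growth of each derivative. Filling in any one $\Delta_c$ makes $\gamma_0$
contractible. Rescaling and concatenating the contractions in the same way gives
smooth squares $e_{12},e_{23},e_{31}$, with $e_{ab}$ in $R_a\cap R_b\cap\R^2$ and
$\partial e_{ab}=\gamma$ modulo (D1) and (D2).

On the other hand, $\gamma$ is not null-homologous in $K$. Filling in all but
the first $3L+1$ disks maps $\pi_1(K)$ to a free product of $L$ free groups of
rank three. It maps $\gamma$ to a product of $L$ nontrivial commutators, one from
each factor. Such an element is not a product of fewer than $L$ commutators
\cite{Gri}, and $L$ is arbitrary.

\smallskip\noindent
\emph{A cycle.} Since $R_a\setminus\{\infty\}$ is contractible, there are smooth
cubical chains $w_a$ in $R_a$ with
$$
\partial w_1=e_{12}-e_{31},\qquad \partial w_2=e_{23}-e_{12},\qquad
\partial w_3=e_{31}-e_{23}.
$$
Their sum is a $3$-cycle in $S^5$, so it equals $\partial y$ for a smooth cubical
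$4$-chain $y$. As the $w_a$ lie in $D^{BH}$, the chain $y$ is a cycle in
$\tilde C_\ast(f)/D^{BH}$. We claim that it is not a boundary.

Let $\Sc$ be the complex of smooth cubical chains in $S^5$, modulo (D2) and the
relations $\sigma\circ\alpha=\pm\sigma$ for all homeomorphisms $\alpha$ that take
faces to faces, with the sign given by the orientation. It is a direct sum of
cyclic groups, one for each class of cubes, and equivalent cubes have the same
image. Let $\Sc(A)$ be the subcomplex spanned by the classes with image in $A$.
Discarding fibered products gives a map $S^\infty_\ast(B_0)\to\Sc$ that commutes
with $\partial$ and sends the degree four part of $D^{BH}$ into
$\sum_a\Sc(R_a)$.

If $y$ were a boundary, we would therefore have
$\sum w_a=\partial\sum d_a$ in $\Sc$, with $d_a\in\Sc(R_a)$. The chains
$u_a=w_a-\partial d_a\in\Sc(R_a)$ add up to zero. Working in one cyclic summand
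at a time, we can write
$$
u_1=u_{12}-u_{31},\qquad u_2=u_{23}-u_{12},\qquad u_3=u_{31}-u_{23},
$$
with $u_{ab}\in\Sc(R_a\cap R_b)$. Taking boundaries shows that the three chains
$e_{ab}-\partial u_{ab}$ are equal. Their common value lies in $\Sc(K)$ and has
boundary $\gamma$. Reparametrizing or reversing paths is compatible with singular
homology, so $\gamma$ is null-homologous in $K$. This is a contradiction. Hence
$H_4(\tilde C_\ast(f)/D^{BH})\neq0$, although $H_4(M;\Z)=0$.
\end{example}

\end{document}
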